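\documentclass[a4paper,fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\wgame}{\mathcal{W}}
\newcommand{\bgame}{\mathcal{B}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exptime}{\textsc{ExpTime}}

\title{Almost Optimally Resilient Strategies in Pushdown Games\\ in Exponential Time}
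\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The resilience of a vertex in a game with disturbances is the number of faults it takes to defeat the best controller.
On finite arenas, computing it is only polynomially more expensive than solving the game.
On pushdown arenas, games can be solved in exponential time, but the known algorithm for resilience takes triply-exponential time, already for safety conditions.

We show that this overhead disappears if one accepts a relative error, even an exponentially small one.
For a pushdown parity game of size~$N$ with state set~$Q$, we compute the resilience of any vertex up to a factor~$1+\eps$, together with a strategy achieving it, in time $(N/\eps)^{\poly(|Q|)}$.
This matches the \exptime-hardness of solving the game.
For a fixed number of states it is a fully polynomial-time approximation scheme, while the exact problem is NP-hard.
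The same bound holds for almost optimal strategies in weighted pushdown reachability games.
\end{abstract}

\section{Introduction}

Reactive synthesis casts the construction of a controller as an infinite game between the controller, Player~$0$, and its environment, Player~$1$.
A winning strategy is only as good as the model it was computed from, and real actuators occasionally do something other than what they were told.
Dallal, Neider, and Tabuada~\cite{DNT} model such events by \emph{disturbances}, which override a move of Player~$0$.
A controller is then judged by the number of disturbances it takes to defeat it, and the best achievable number is the \emph{resilience} of the starting vertex.
On finite arenas this refinement is essentially free: Neider, Weinert, and Zimmermann~\cite{NWZ} compute resilience with a polynomial overhead over solving the game, for all standard winning conditions.

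Recursive programs give rise to pushdown arenas, on which solving parity games is \exptime-complete~\cite{Wal}.
Neider, Totzke, and Zimmermann~\cite{NTZ} initiated the study of resilience in this setting.
Their algorithm handles safety conditions and takes triply-exponential time.
They ask how much of the gap to the exponential lower bound is real, and whether reachability and parity conditions can be handled.
A similar gap appears in an older problem, reaching a target in a pushdown game in as few steps as possible~\cite{Cachat}.
For this problem, Carayol and Hague~\cite{CH} gave a doubly-exponential algorithm.

Both gaps have the same origin.
The optimal values can be doubly exponential, and the algorithms determine them to the last unit.
A designer rarely needs that: the magnitude and the leading digits suffice, and these fit into a floating-point number of polynomial length.
So we ask whether pushdown games can be solved in floating-point arithmetic.

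The obstacle is the accumulation of errors.
Every push splits a budget between the called procedure and the rest of the computation, and both parts have to be rounded.
With relative precision~$\eta$, the resulting finite game has more than $1/\eta$ positions.
Hence the obvious bound on the number of successive roundings exceeds~$1/\eta$, and gives no guarantee at all.
Increasing the precision does not help, as it also increases that bound.

\subsection*{Our Contributions}

We give an approximation scheme for resilience in pushdown parity games that runs in time $(N/\eps)^{\poly(|Q|)}$, where $N$ is the size of the input and $Q$ is the set of states (Theorem~\ref{thm_resilience}).
It identifies infinite resilience values exactly, approximates finite ones within a factor~$1+\eps$, and produces a matching strategy.
Thus, even for exponentially small~$\eps$, almost optimal resilience has the same complexity as deciding the winner.
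To the best of our knowledge, no exponential-time algorithm was known that approximates resilience, or the optimal number of steps to a target, within any constant factor.

In Section~\ref{sec_prelims}, we express resilience as the value of a pushdown game with nonnegative weights.
In Section~\ref{sec_budget}, we introduce a finite game in which budgets are rounded in favor of Player~$1$.
If Player~$0$ wins it, she obtains a resilient strategy.
If Player~$1$ wins it, he obtains an upper bound whose error depends on the number of successive roundings.

Section~\ref{sec_short} contains the main idea.
We show that, for a loss of a factor~$1+\eps$, Player~$1$ can bound the number of successive roundings \emph{independently of the precision}.
The precision can therefore be chosen after this bound is known, which breaks the circle described above.

In Section~\ref{sec_algorithm}, we assemble the algorithm and show in which sense it is best possible.
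As by-products, deciding whether the resilience is at least a number given in binary is \exptime-complete, which was asked in~\cite{NTZ}, and the exact resilience can be computed in doubly-exponential time.
We do not claim that the exact value can be computed in exponential time.
Section~\ref{sec_reach} applies the scheme to reachability games, and Section~\ref{sec_conclusion} concludes.

\subsection*{Related Work}

Our finite game is Walukiewicz's reduction~\cite{Wal} with numbers added to the claims.
Whether the value of a weighted pushdown game is finite can be decided using the two-way cost automata of Blumensath et al.~\cite{BCKPV}; see also~\cite{BCCP,CF}.
The idea of replacing a bound by an $\omega$-regular condition on traces, and of recovering a bound from a finite-memory strategy, comes from that area (see, e.g.,~\cite{Boj}).
Used in this way, it yields \emph{some} bound, which may be far from the optimal one.

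Keeping one representative per class of nearly equal numbers is the classical technique behind approximation schemes for knapsack problems~\cite{IK}, where the number of stages is known in advance.
The lists in Section~\ref{sec_short} are related to latest appearance records~\cite{GH} and to the age order in Piterman's determinization~\cite{Pit}.
We are not aware of an earlier use of such lists to distribute rounding errors.
Approximation has been used to get around hard exact problems for distance automata~\cite{CD} and for one-counter stochastic games~\cite{BBEK}.

Our weights have to be nonnegative, as energy games~\cite{AAHMKT} and mean-payoff games~\cite{CV} on pushdown graphs are undecidable.
Resilience has recently also been studied for stochastic systems~\cite{GZCAJK}.

\section{Preliminaries}
\label{sec_prelims}

\subsection{Pushdown Games with Disturbances}

We follow~\cite{NTZ}.
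A \emph{pushdown game with disturbances}~$\game$ has a finite set~$Q = Q_0 \uplus Q_1$ of states, a stack alphabet~$\Gamma$ containing a bottom symbol, and a coloring~$\Omega\colon Q \to \{0,\ldots,d-1\}$.
Its transitions have the form $(q,A) \to (p,w)$ with $w \in \Gamma^*$ and $|w| \le 2$, and they neither write nor delete the bottom symbol.
Every pair~$(q,A)$ has at least one \emph{standard} transition.
If $q \in Q_0$, it may also have \emph{disturbance} transitions.
The vertices are the configurations, with the top of the stack written on the left.

In a configuration with state in~$Q_i$, Player~$i$ selects a standard transition.
If $i=0$, a disturbance transition may be executed in its place.
A strategy selects transitions based on the configurations visited so far.
A play is \emph{even} if the largest color occurring infinitely often is even, and \emph{odd} otherwise.
Player~$0$ wins the even plays.
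Safety and reachability conditions are obtained by turning states into sinks, and we may assume $d \le |Q|+1$.

For an ordinal $\alpha \le \omega+1$, a strategy of Player~$0$ is \emph{$\alpha$-resilient} from a vertex~$v$ if she wins all consistent plays from~$v$ that have fewer than $\alpha$ disturbances.
The \emph{resilience}~$r_\game(v)$ is the supremum of those~$\alpha$ for which such a strategy exists.

\subsection{Weighted Pushdown Games}

A \emph{weighted pushdown game}~$\wgame$ has no disturbance transitions.
Instead, it has an initial configuration, and every transition has a weight in~$\N$, given in binary.
We write $|\wgame|$ for the size of its description.
The \emph{cost} of a play is the sum of its weights.
A strategy of Player~$0$ \emph{enforces}~$k \in \N$ if every consistent play is even or has cost at least~$k$.
We let $\val(\wgame) \in \N \cup \{\infty\}$ be the supremum of the numbers she can enforce.
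A strategy of Player~$1$ \emph{wins within}~$k$ if every consistent play is odd and has cost at most~$k$.
If he has such a strategy, then $\val(\wgame) \le k$.

The following is the rigged game of~\cite[Section~4]{NTZ}, phrased with weights.

\begin{lemma}
\label{lem_rigged}
Given $\game$ and $v$, one can construct in polynomial time a weighted game~$\wgame$ with at most $2|Q|$ states such that Player~$0$ has a $k$-resilient strategy from~$v$ if and only if she can enforce~$k$.
She has an $(\omega+1)$-resilient strategy if and only if she can make all plays of~$\wgame$ even.
Strategies are translated move by move.
\end{lemma}

\begin{proof}
Start in~$v$ and give all states to Player~$1$.
For $q \in Q_0$, add a state~$\overline{q}$ of Player~$0$ with the color of~$q$, and move the standard transitions of~$q$ to~$\overline{q}$.
In~$q$, Player~$1$ either takes a disturbance transition, which has weight~$1$, or moves to~$\overline{q}$.
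All other weights are~$0$.

A strategy for~$\game$ is used in~$\wgame$ by ignoring the new states.
Conversely, Player~$0$ simulates~$\wgame$ while playing~$\game$.
She records a disturbance only if the next configuration differs from the one she asked for.
The simulated play has the same parity as the real one, and its cost is at most the number of disturbances.
\end{proof}

A weighted game is in \emph{normal form} if it satisfies three conditions.
Every transition is a \emph{pop} $(q,A) \to (p,\epsilon)$, or a \emph{push} $(q,A) \to (p,BC)$ of weight~$0$.
The initial configuration~$(q_I,A_I)$ has a single stack symbol.
Finally, no play empties the stack.

This can be achieved in polynomial time with one new state~$\circ$ of color~$0$.
First, build the initial stack in state~$\circ$, using one fresh symbol per cell.
Then replace each non-pop transition as follows, where $X$ and $Y$ are fresh and the pop carries the weight.
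\begin{itemize}
\item $(q,A) \to (p,B)$ becomes $(q,A) \to (\circ,XB)$ and $(\circ,X) \to (p,\epsilon)$.
\item $(q,A) \to (p,BC)$ becomes $(q,A) \to (\circ,XY)$, $(\circ,X) \to (\circ,\epsilon)$, and $(\circ,Y) \to (p,BC)$.
\end{itemize}
Pairs without a transition are unreachable and get an arbitrary pop.

\subsection{Finite Games and Automata}

We use two standard facts.
First, in a finite parity game with $N$ positions and $D$ priorities, each player has a positional strategy that wins from all of their winning positions, and every position is winning for one of them.
These strategies can be computed in time~$N^{O(D)}$~\cite{Zie}.
Second, a nondeterministic B\"uchi automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m \log m)}$ states and $O(m)$ priorities.
It can be computed in time polynomial in this number of states and the size of the alphabet~\cite{Pit}.

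\section{Bounding Values via Finite Games}
\label{sec_budget}

Throughout this section and the next, we fix a weighted game~$\wgame$ in normal form.

A \emph{run from $(q,A)$} is a finite path that starts in state~$q$ with top symbol~$A$ and ends as soon as the stack is lower than at the start.
Its \emph{exit} is the pair~$(p,e)$, where $p$ is its last state and $e$ is the largest color of the states before the last one.
An \emph{outcome} is an exit or the symbol~$\top$, which stands for never returning.
Let $n = |Q|\,d+1$ be the number of outcomes.
For a color~$f$, put $f \cdot (p,e) = (p,\max\{f,e\})$ and $f \cdot \top = \top$.

A run from~$(q,A)$ is either a single pop, with exit~$(p,\Omega(q))$, or it has three parts: a push $(q,A) \to (q',BC)$, a run from~$(q',B)$ with some exit~$(p,e)$, and a run from~$(p,C)$ with some exit~$x'$.
In the second case its exit is $\max\{\Omega(q),e\} \cdot x'$.

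A position of an infinite play is a \emph{stair} if the stack is never lower afterwards.
The first position is a stair.
From one stair to the next, the play performs either a single push, or a push followed by a run.

\subsection{Claims and Traces}

A \emph{budget vector}~$c$ maps outcomes to $[0,\infty] \cup \{-1\}$, with $c(\top) \ge 0$.
Think of $c(x)$ as the cost Player~$1$ may spend if the outcome is~$x$, where $-1$ means that he has to avoid~$x$.
Let $\supp(c) = \{x \mid c(x) \ge 0\}$.

Consider a push $(q,A) \to (q',BC)$ and let $f = \Omega(q)$.
A \emph{claim} for it consists of a budget vector~$u$, and a budget vector~$v_x$ for every exit $x \in \supp(u)$.
The claim has the following \emph{branches}.
\begin{itemize}
\item The \emph{entering} branch has target~$(q',B,u)$ and color~$f$.
\item For each exit $x = (p,e) \in \supp(u)$, the branch \emph{skipping via~$x$} has target~$(p,C,v_x)$ and color~$\max\{f,e\}$.
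\end{itemize}
The \emph{constraints} of the claim with respect to a budget vector~$c$ are the triples
\begin{equation}
\label{eq_constraints}
\bigl(u(\top),\,0,\,c(\top)\bigr)
\qquad\text{and}\qquad
\bigl(u(x),\,v_x(x'),\,c(\max\{f,e\} \cdot x')\bigr)
\end{equation}
for all exits $x=(p,e) \in \supp(u)$ and all $x' \in \supp(v_x)$.
The intended meaning of a constraint~$(y,y',z)$ is $y+y' \le z$, and then we say that it \emph{holds exactly}.

Links record how budgets are handed down.
The first constraint in~\eqref{eq_constraints} contributes a link from~$\top$ to~$\top$ to the entering branch.
A constraint of the second kind contributes two links, both starting at $\max\{f,e\} \cdot x'$.
\begin{itemize}
\item The entering branch gets a link to~$x$, which is \emph{costly} if $v_x(x') > 0$.
\item The branch skipping via~$x$ gets a link to~$x'$, which is \emph{costly} if $u(x) > 0$.
\end{itemize}
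The \emph{letter} of a branch consists of its color and its links, marked as costly or not.
It depends on the vectors of the claim only through which entries are negative, zero, or positive.

A \emph{trace} in a sequence of letters is a sequence of links from consecutive letters, each starting at the outcome where the previous one ends.
It may begin at any letter.
It is \emph{bad} if it has infinitely many costly links.

Call an infinite sequence of letters \emph{good} if its largest color occurring infinitely often is odd and it has no bad trace.
The sequences that are not good are recognized by a B\"uchi automaton with $O(n)$ states, which guesses an even color or a bad trace.
Hence there is a deterministic parity automaton~$\aut$ for the good sequences, with $S \le 2^{O(n \log n)}$ states and $D = O(n)$ priorities.
We put priorities on transitions, and let~$\aut$ accept if the largest priority occurring infinitely often is odd.

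\subsection{Rounded Budget Games}

A \emph{rounding} is a nondecreasing function~$R$ from~$\N$, or from an initial segment of it, to $\N \cup \{\infty\}$.
We require that its range~$G$ is finite, that $R(0)=0$, and that $R(y) \ge y$.
We put $R(-1)=-1$ and apply~$R$ to vectors entrywise.
A triple is \emph{admissible} if it equals $(R(y),R(y'),R(z))$ for some natural numbers with $y+y' \le z$.

The finite parity game~$\bgame_R$ has positions~$(q,A,c,s)$, where $c$ is a budget vector with entries in $G \cup \{-1\}$ and $s$ is a state of~$\aut$.
In a \emph{round}, the owner of~$q$ first picks a transition of~$(q,A)$.
\begin{itemize}
\item If it is a pop to~$p$, the play ends. Player~$1$ wins if and only if its weight is at most $c(p,\Omega(q))$.
\item If it is a push, Player~$1$ makes a claim with entries in $G \cup \{-1\}$ whose constraints with respect to~$c$ are all admissible.
Player~$0$ picks a branch.
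The play moves to its target, $\aut$ reads its letter, and the round gets the priority of this transition of~$\aut$.
\end{itemize}
Player~$1$ can always make a claim, e.g., the one with $u(\top)=0$ that forbids all exits.
He wins an infinite play if its largest priority occurring infinitely often is odd.

For~$\ell$ in the domain of~$R$, let $c_\ell$ map~$\top$ to~$\ell$ and all exits to~$-1$.
Let $\init(\ell) = (q_I,A_I,R(c_\ell),s_I)$, where $s_I$ is the initial state of~$\aut$.
Since rounding favors Player~$1$, a win of Player~$0$ carries over to~$\wgame$ without any loss.

\begin{lemma}
\label{lem_lower}
If Player~$0$ wins $\bgame_R$ from $\init(\ell)$, then she can enforce $\ell+1$ in~$\wgame$.
Given her positional winning strategy, each move can be computed in time polynomial in $|\bgame_R|$, $(n|G|)^n$, and the bit lengths of~$\ell$ and of the numbers in~$G$.
\end{lemma}

\begin{proof}
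Let $\sigma$ be her positional winning strategy.
While playing~$\wgame$, she maintains a \emph{record}.
It consists of an integer budget vector~$c$ with entries at most~$\ell$, and a position $(q,A,R(c),s)$ reached by a play consistent with~$\sigma$.
Here, $q$ and $A$ are the current state and top symbol.
She starts with~$c_\ell$ and $\init(\ell)$, and picks transitions as~$\sigma$ does.

Suppose a push $(q,A) \to (q',BC)$ is taken, and let $f = \Omega(q)$.
Consider the integer vectors~$u$ with $u(\top) = c(\top)$ and $-1 \le u(x) \le c(\top)$ for all exits~$x$.
Complete each such~$u$ to a claim by setting
\[
v_x(x') = \max\{-1,\; c(\max\{f,e\} \cdot x') - u(x)\}
\qquad\text{for } x=(p,e) \in \supp(u).
\]
Its constraints hold exactly.
So its rounding, denoted by~$[u]$, is a legal claim in~$\bgame_R$.
For an exit~$x$, let $y_x$ be the least value of~$u(x)$ over all~$u$ such that $\sigma$ answers~$[u]$ by skipping via~$x$.
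If there is no such~$u$, let $y_x = c(\top)+1$.
Define $u^*(\top) = c(\top)$ and $u^*(x) = y_x-1$.
By minimality, $\sigma$ does not skip in answer to~$[u^*]$, so it enters.
Player~$0$ saves her record and continues with~$u^*$ and the entered position.

Suppose that this push is later followed by a complete run from~$(q',B)$, with exit~$x$.
If $y_x \le c(\top)$, she takes a vector~$u$ witnessing~$y_x$.
She continues with its~$v_x$ and the position that $\sigma$ skips to.
Otherwise she \emph{stops} keeping records and plays arbitrarily.

We show by induction on the length of runs that a run which starts with record~$c$, has exit~$x$, and during which she has not stopped, costs more than~$c(x)$.
For a single pop, the weight exceeds $R(c(x)) \ge c(x)$, because $\sigma$ is winning.
Otherwise, the run has three parts.
The second part has some exit $\hat{x} = (p,e)$ and costs more than $u^*(\hat{x})$, i.e., at least~$y_{\hat{x}}$.
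The third part has some exit~$x'$ with $x = \max\{f,e\} \cdot x'$, and it costs more than $v_{\hat{x}}(x') \ge c(x) - y_{\hat{x}}$.
So the total exceeds~$c(x)$.

Consequently, whenever her record is~$c$, the cost of the play so far is at least $\ell - c(\top)$.
If she stops, a further $c(\top)+1$ has been spent, and the play costs at least $\ell+1$.

If she never stops, her records at the stairs form an infinite play consistent with~$\sigma$, so its sequence of letters is not good.
Rounding does not change letters.
Along a link, the entry of the integer vector does not increase, and along a costly link it decreases.
Hence there is no bad trace, and the largest color occurring infinitely often must be even.
The colors of the rounds are the maxima of consecutive segments of the play in~$\wgame$, so that play is even.

Finally, $[u]$ depends on~$u(x)$ only through the interval containing it.
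The intervals start at~$-1$ and at the numbers $g+1$ and $c(x')-g$, for finite $g \in G \cup \{-1\}$ and outcomes~$x'$.
So the numbers~$y_x$ are found by trying only vectors whose entries at exits are such starting points.
\end{proof}

\subsection{Certificates}

We now turn to upper bounds.
For $\gamma \ge 1$, a \emph{$\gamma$-certificate} is a finite graph whose nodes are all reachable from a root.
Each node~$\nu$ has a label $(q,A,b_\nu)$, where $b_\nu$ is a budget vector with finite entries, and the label of the root starts with $q_I,A_I$.
A node \emph{covers} all transitions of~$(q,A)$ if $q \in Q_0$, and one of them if $q \in Q_1$.
We require the following.
\begin{enumerate}
\item[(C1)] If $\nu$ covers a pop to~$p$, then its weight is at most $b_\nu(p,\Omega(q))$.
\item[(C2)] For each push covered by~$\nu$ there is a claim whose constraints~$(y,y',z)$ with respect to~$b_\nu$ satisfy $\max\{y,y'\} \le z$ and $y+y' \le \gamma z$.
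For each branch of this claim, $\nu$ has an edge to a node labeled by the target of the branch.
The edge carries the letter of the branch.
There are no other edges.
\item[(C3)] On every infinite path, the largest color occurring infinitely often is odd.
\end{enumerate}
The \emph{budget} of the certificate is the value of~$b_\nu(\top)$ at the root.
Its \emph{depth} is the supremum of the number of costly links of a trace along a path.

\begin{lemma}
\label{lem_upper}
A $\gamma$-certificate of budget~$b$ and depth at most~$L$ yields a strategy of Player~$1$ that wins within~$\gamma^L b$.
Each move can be computed in time polynomial in the size of the certificate.
\end{lemma}

\begin{proof}
For $x \in \supp(b_\nu)$, let $\rho(\nu,x) \le L$ be the largest number of costly links on a trace starting at outcome~$x$ of node~$\nu$.
Replace $b_\nu(x)$ by $\beta_\nu(x) = \gamma^{\rho(\nu,x)} b_\nu(x)$.
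Then every constraint~$(y,y',z)$ holds exactly.
Indeed, $\rho$ does not increase along links, which settles the case that $y$ or $y'$ is zero.
If both are positive, then both links of the constraint are costly.
So both exponents are smaller than that of~$z$, which absorbs the factor~$\gamma$.

Player~$1$ keeps a current node, starting with the root, and takes the transition it covers.
At a push he saves the node and follows the entering edge.
If the push is followed by a run with exit~$x$, he returns to the saved node and follows the edge skipping via~$x$.

By induction on its length, a run that starts at node~$\nu$ and has exit~$x$ satisfies $x \in \supp(\beta_\nu)$ and costs at most~$\beta_\nu(x)$.
This is~(C1) for a single pop, and the second constraint in~\eqref{eq_constraints} for a run with three parts.
In particular, the required skipping edges exist.

The nodes at the stairs of an infinite play form an infinite path, so the play is odd by~(C3).
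From one stair to the next, $\beta_\nu(\top)$ decreases by at least the cost incurred, by the constraints whose last entry belongs to~$\top$.
So the play costs at most~$\gamma^L b$.
\end{proof}

The coarsest rounding already decides whether the value is finite.
Let $R_\infty$ map all positive numbers to~$\infty$, and write $\bgame_\infty$ for its game.
Let $w \ge 1$ be the least positive integer bounding all weights, and put
\[
\kappa = \lceil \log_2 w \rceil + n \cdot |Q| \cdot |\Gamma| \cdot 3^n \cdot S
\qquad\text{and}\qquad
K = 2^\kappa .
\]

\begin{lemma}
\label{lem_bound}
If Player~$0$ wins $\bgame_\infty$ from $\init(1)$, then $\val(\wgame) = \infty$.
Otherwise, $\val(\wgame) \le K$.
\end{lemma}

\begin{proof}
We have $\init(\ell) = \init(1)$ for all $\ell \ge 1$, so the first statement follows from Lemma~\ref{lem_lower}.

Otherwise, fix a positional winning strategy of Player~$1$.
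Take the positions reachable under it as nodes, and replace $\infty$ by~$w$ in their vectors.
This is a $2$-certificate of budget~$w$.
There are at most $|Q| \cdot |\Gamma| \cdot 3^n \cdot S$ positions.
If a trace had more than $n$ times this many costly links, two of them would end at the same position and outcome.
Repeating the cycle between them would give a consistent play with a bad trace, which is impossible.
Now apply Lemma~\ref{lem_upper}.
\end{proof}

\section{Certificates of Small Depth}
\label{sec_short}

For $t \ge 1$ and $0 \le y \le K$, let $R_t(y)$ be the least integer that is at least~$y$ and has at most $t$ significant binary digits.
Write $\bgame_t$ for the game of this rounding, and let $\eta = 2^{1-t}$.
Then $R_t(y) \le (1+\eta)y$, and the range of~$R_t$ has at most $(\kappa+2)2^t$ elements.

The \emph{band} of a positive integer~$y$ is $h(y) = \lceil \log_2 y \rceil$, i.e., band~$h$ is the interval $(2^{h-1},2^h]$.
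Powers of two are fixed by~$R_t$, so $R_t$ preserves bands.
Hence every admissible triple~$(y,y',z)$ satisfies
\begin{equation}
\label{eq_admissible}
\max\{y,y'\} \le z, \qquad y+y' \le (1+\eta)z, \qquad \text{$y$ and $y'$ are not both in the band of $z$.}
\end{equation}

A positional winning strategy of Player~$1$ in~$\bgame_t$ is thus a $(1+\eta)$-certificate.
However, the argument of Lemma~\ref{lem_bound} only bounds its depth by a number larger than~$1/\eta$, and then Lemma~\ref{lem_upper} is useless.
The goal of this section is the following result, in which the depth does not depend on~$t$.
We assume from now on that $1/\eps$ is a positive integer.

\begin{lemma}
\label{lem_main}
One can compute a number $L \le (|\wgame|/\eps)^{\poly(n)}$ such that the following holds for every $t \ge 1$ and every $\ell \le K$.
If Player~$1$ wins $\bgame_t$ from $\init(\ell)$, then there is a $(1+\eta)$-certificate of depth at most~$L$ and budget at most $(1+\eps/8) R_t(\ell)$.
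\end{lemma}

We let Player~$1$ exchange his position, after every round, for a similar one that is closer to winning.
This removes repetitions, but it also raises some budgets a little, and a long-lived budget must not collect too many raises.
Therefore, we order the budget values by age.
An exchange may not raise old values at all.
It may raise a young value by a small fraction of its distance to the next old value above it.
A value counts as young only if it is new or has just advanced in the age order, and it can advance at most $n$ times.
So a small allowance, paid in advance, covers all raises.

We use the parameters
\[
\theta = \frac{\eps}{16(n+1)(\kappa+1)}, \qquad \delta = \frac{\theta}{2}, \qquad \lambda_h = 1 + 2(n+1)\theta h .
\]
All bands are at most~$\kappa$, and $\lambda_{\kappa+1} = 1+\eps/8 \le 2$.

\subsection{Lists and Allowances}

A \emph{list} for a budget vector~$c$ of~$\bgame_t$ is an enumeration $M = (m_1,\ldots,m_r)$, without repetitions, of the positive values of~$c$.
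Thus $r \le n$.
We think of~$m_1$ as the oldest entry.
For an entry~$y$ of~$M$ and $k \ge 0$, define the \emph{anchor}
\[
a^M_k(y) = \min\bigl( \{ m_i \mid i \le k \text{ and } m_i \ge y \} \cup \{ 2^{h(y)} \} \bigr).
\]
So $a^M_k(y)$ is $y$ rounded up to one of the $k$ oldest entries or to a power of two.
We have $2y > a^M_0(y) \ge a^M_1(y) \ge \cdots$, and $a^M_k(y) = y$ for $k \ge r$.

Let $c'$ be another budget vector.
The \emph{image} of~$m_i$ is the largest value of~$c'$ that is at most~$m_i$ and lies in the band of~$m_i$, if there is one.
The \emph{update} of~$M$ by~$c'$ is the following list~$M'$ for~$c'$.
Write down the images of $m_1,\ldots,m_r$ in this order, omitting repetitions.
Then append the remaining positive values of~$c'$ in decreasing order.
The \emph{level} of the update is the least~$j$ such that $m_j$ has no image or has the same image as an earlier entry.
If there is no such entry, the level is~$r+1$.
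So the level~$j$ lies in $\{1,\ldots,n+1\}$, and for $i<j$ the $i$-th entry of~$M'$ is the image of~$m_i$.

\begin{example}
Let $M = (20,30,27)$, and let $c'$ have the positive values $19$, $25$, and~$31$.
The images are $19$, $25$, and~$25$.
Hence $M' = (19,25,31)$, and the level is~$3$.
In~$M'$, the entry~$25$ has the anchors $a_0 = a_1 = 32$ and $a_2 = 25$.
\end{example}

For an entry~$y$ of~$M$ and a level~$j$, we define two \emph{allowances}:
\[
b_M(y) = \lambda_{h(y)}\, y + \theta \sum_{k=1}^{n+1} a^M_k(y)
\qquad\text{and}\qquad
b^j_M(y) = b_M(y) + \theta \bigl( a^M_{j-1}(y) - y \bigr).
\]
We also put $b_M(y) = b^j_M(y) = y$ for $y \in \{-1,0\}$.
The first allowance will be the budget in the certificate.
The second one contains a surplus that will pay for an exchange.
As $a^M_{n+1}(y) = y$, both are $\lambda_{h(y)}\,y$ plus $\theta$ times a sum of $n+1$ anchors.
Hence
\begin{equation}
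\label{eq_sandwich}
\lambda_{h(y)}\, y \;\le\; b_M(y) \;\le\; b^j_M(y) \;\le\; \lambda_{h(y)+1}\, y .
\end{equation}

The next lemma shows that every update releases the surplus belonging to its level.

\begin{lemma}
\label{lem_update}
Let $M'$ be an update of~$M$ of level~$j$.
Let $z$ be an entry of~$M$, and let $y \le z$ be an entry of~$M'$ in the same band~$h$.
Then $b^j_{M'}(y) \le b_M(z) - \lambda_h (z-y)$.
\end{lemma}

\begin{proof}
Write $a_k = a^M_k(z)$ and $a'_k = a^{M'}_k(y)$.
We show that
\[
a'_k \le a_k \quad\text{for all } k,
\qquad\text{and}\qquad
a'_k \le a_{k+1} \quad\text{for all } k \ge j-1 .
\]
Both inequalities are trivial if the right-hand side is~$2^h$.
Otherwise the right-hand side is an entry~$m_i$ with $y \le z \le m_i < 2^h$.
Then $m_i$ has an image, which lies between~$y$ and~$m_i$.
It suffices to see that this image is among the first $k$ entries of~$M'$.
This is clear if $i \le k$.
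The only other case is $i = k+1 \ge j$.
There, $m_j$ contributes no new entry to~$M'$, so the images of $m_1,\ldots,m_i$ occupy at most $i-1 = k$ places.

Using the first inequality for $1 \le k \le j-1$ and the second one for $j-1 \le k \le n$ gives
\[
\sum_{k=1}^{n} a'_k + a'_{j-1} \;\le\; \sum_{k=1}^{n+1} a_k .
\]
The two sides are the sums of anchors in $b^j_{M'}(y)$ and in~$b_M(z)$, respectively.
\end{proof}

\subsection{Substitutes}

A \emph{node} is a tuple $\nu = (q,A,c,s,M)$, where $(q,A,c,s)$ is a position of~$\bgame_t$ that is winning for Player~$1$, and $M = (m_1,\ldots,m_r)$ is a list for~$c$.
Fix a level~$j$, and let $\Delta_i = a^M_{j-1}(m_i) - m_i$.
Note that $\Delta_i = 0$ for $i<j$.
The \emph{$j$-type} of~$\nu$ consists of
\begin{itemize}
\item $q$, $A$, $s$, and $r$,
\item for each outcome~$x$, the information whether $c(x)$ is $-1$, is~$0$, or is~$m_i$, and for which~$i$,
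\item the bands of $m_1,\ldots,m_r$ and their relative order, and
\item for each~$i$, the information whether $\Delta_i = 0$, and otherwise the number $\lfloor \log_{1+\delta} \Delta_i \rfloor$.
\end{itemize}
The $\Delta_i$ are integers between $0$ and~$K$, and $\log_2(1+\delta) \ge \delta$.
So the number of $j$-types is at most
\[
T = |Q| \cdot |\Gamma| \cdot S \cdot (n+1) \cdot (n+2)^n \cdot n! \cdot (\kappa+1)^n \cdot (2+\kappa/\delta)^n ,
\]
which does not depend on~$t$.

A node~$\nu^*$ with list $M^* = (m^*_1,\ldots,m^*_r)$ is a \emph{$j$-substitute} of~$\nu$ if it has the same $j$-type and $m^*_i \le m_i$ for all $i<j$.
This relation is reflexive and transitive.
The surplus pays for passing to a substitute.

\begin{lemma}
\label{lem_substitute}
If $\nu^*$ is a $j$-substitute of~$\nu$, then $b_{M^*}(m^*_i) \le b^j_M(m_i)$ for all~$i$.
\end{lemma}

\begin{proof}
Write $a_k$ and $a^*_k$ for the anchors in~$M$ and~$M^*$, and $\Delta^*_i$ for the distances in~$M^*$.
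Since bands and order agree, we have the following for all $i$ and~$k$.
\begin{itemize}
\item[$(\ast)$] If $a_k(m_i)$ is the power $2^{h(m_i)}$, then $a^*_k(m^*_i) \le a_k(m_i)$.
Otherwise, $a_k(m_i) = m_{i'}$ for some $i' \le k$, and $a^*_k(m^*_i) \le m^*_{i'}$.
\end{itemize}
For $k = j-1$, this gives $a^*_{j-1}(m^*_i) \le a_{j-1}(m_i)$, because $m^*_{i'} \le m_{i'}$ for $i'<j$.
Equality of the types gives $\Delta^*_i \ge \Delta_i/(1+\delta) \ge (1-\delta)\Delta_i$.
Subtracting, we obtain
\begin{equation}
\label{eq_raise}
m^*_i \le m_i + \delta \Delta_i \qquad\text{for all } i.
\end{equation}

Next, we show $a^*_k(m^*_i) \le a_k(m_i) + \delta\Delta_i$ for all~$k$.
By~$(\ast)$ and~\eqref{eq_raise}, it suffices to check that $\Delta_{i'} \le \Delta_i$ whenever $a_k(m_i) = m_{i'}$ with $i' \le k$.
If $i'<j$, then $\Delta_{i'} = 0$.
If $i' \ge j$, then $k \ge j$, and so $m_i \le m_{i'} \le a_{j-1}(m_i)$.
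In this case $a_{j-1}(m_{i'}) \le a_{j-1}(m_i)$, and again $\Delta_{i'} \le \Delta_i$.

With $h = h(m_i)$, we conclude that
\[
b_{M^*}(m^*_i) \le b_M(m_i) + \bigl(\lambda_h + (n+1)\theta\bigr)\,\delta\Delta_i \le b_M(m_i) + \theta\Delta_i = b^j_M(m_i). \qedhere
\]
\end{proof}

\subsection{Constructing the Certificate}

Fix a positional strategy~$\tau$ of Player~$1$ that wins~$\bgame_t$ from all his winning positions.
For such a position and an even priority~$\pi$, consider all plays from it that are consistent with~$\tau$.
Let $\mu_\pi$ be the largest number of rounds of priority~$\pi$ that occur in such a play before the first round of larger priority.
This number is finite, since otherwise $\tau$ would allow a cycle with largest priority~$\pi$.

The \emph{signature}~$\sig(\nu)$ of a node is the tuple of the numbers~$\mu_\pi$ of its position, ordered by decreasing~$\pi$.
Let $\sig_\pi(\nu)$ be its restriction to the priorities that are at least~$\pi$.
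We compare these tuples lexicographically.
By definition, a round consistent with~$\tau$ whose priority is at most~$\pi$ does not increase~$\sig_\pi$.
If its priority is~$\pi$, it decreases~$\sig_\pi$.

\begin{proof}[Proof of Lemma~\ref{lem_main}]
Put $H = (T+1)^{n+1}$ and $L = S \cdot n \cdot (H+1)^D$.
Since $\kappa$, $S$, and $1/\delta$ are bounded by $(|\wgame|/\eps)^{\poly(n)}$, so are $T$, $H$, and~$L$.

The root is $\init(\ell)$ with its unique list.
A node $\nu = (q,A,c,s,M)$ is labeled by $(q,A,b_\nu)$, where $b_\nu(x) = b_M(c(x))$.
If $q \in Q_1$, it covers the transition chosen by~$\tau$.
For a covered push, take the claim made by~$\tau$ and consider one of its branches.
It leads to a winning position with some vector~$c'$.
Let $\nu'$ be this position together with the update of~$M$ by~$c'$, and let $j$ be the level of the update.
Choose a $j$-substitute~$\nu^*$ of~$\nu'$ with least signature, and add an edge from~$\nu$ to~$\nu^*$.
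We say that this edge has level~$j$, and it inherits the priority of the round.
Finally, discard the nodes that are not reachable from the root.

The labels of the nodes~$\nu^*$ form a claim for the push.
Neither substitution nor passing to allowances changes which entries are negative, zero, or positive.
So this claim has the same branches and letters as the claim of~$\tau$.
Substitution also preserves the state of~$\aut$.
Hence the states and priorities along a path from the root form the run of~$\aut$ on the letters of that path.

\medskip\noindent\emph{Budget and conditions (C1) and (C2).}
By~\eqref{eq_sandwich}, the budget is at most $(1+\eps/8)R_t(\ell)$.
Condition~(C1) holds because $\tau$ is winning and $b_\nu \ge c$.

Let $(y,y',z)$ be a constraint of the claim of~$\tau$, and let $(\beta,\beta',b_M(z))$ be the corresponding constraint between the labels.
If $z=0$, all these numbers are zero.
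Otherwise, let $h$ be the band of~$z$.
If $y$ is zero or lies in a lower band, then Lemma~\ref{lem_substitute} and~\eqref{eq_sandwich} give
\begin{equation}
\label{eq_light}
\beta \le \lambda_h y .
\end{equation}
In every case we have
\begin{equation}
\label{eq_heavy}
\beta \le b_M(z) - \lambda_h(z-y).
\end{equation}
Indeed, if $y$ lies in band~$h$, this follows from Lemmas~\ref{lem_substitute} and~\ref{lem_update}.
Otherwise it follows from~\eqref{eq_light} and $\lambda_h z \le b_M(z)$.
The same statements hold for $y'$ and~$\beta'$, so $\max\{\beta,\beta'\} \le b_M(z)$.
By~\eqref{eq_admissible}, inequality~\eqref{eq_light} applies to at least one of the two summands.
Using~\eqref{eq_heavy} for the other one yields
\[
\beta + \beta' \le b_M(z) + \lambda_h (y+y'-z) \le b_M(z) + \lambda_h \eta z \le (1+\eta)\, b_M(z).
\]

\medskip\noindent\emph{Even priorities are rare.}
Let $\pi$ be even, and consider a finite path $\nu_0 \nu_1 \cdots \nu_m$ without a priority larger than~$\pi$.
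We show that it has fewer than $H$ edges of priority~$\pi$.
Call the edge into~$\nu_i$ edge~$i$, and let $\nu'_i$ be the node for which $\nu_i$ was substituted.
As $\sig(\nu_i) \le \sig(\nu'_i)$, the tuple~$\sig_\pi$ does not increase along the path, and it decreases along edges of priority~$\pi$.

Suppose that edges $i<i'$ both have level~$j$, that all edges between them have level at least~$j$, and that one of the edges $i+1,\ldots,i'$ has priority~$\pi$.
We claim that $\nu_i$ and $\nu_{i'}$ have different $j$-types.
Along an edge of level at least~$j$, neither the update nor the substitution increases any of the first $j-1$ list entries.
So if the types were equal, $\nu_{i'}$ would be a $j$-substitute of~$\nu_i$, and hence of~$\nu'_i$.
But $\sig_\pi(\nu_{i'}) < \sig_\pi(\nu_i)$, so $\sig(\nu_{i'}) < \sig(\nu_i)$.
This contradicts the choice of~$\nu_i$.

Let $N_j$ be the largest number of edges of priority~$\pi$ in a segment of the path all of whose edges have level at least~$j$.
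Then $N_{n+2} = 0$.
Cut such a segment after each edge of level~$j$.
By the claim, at most $T$ of the pieces ending in an edge of level~$j$ contain priority~$\pi$.
Each of them contains it at most $N_{j+1}+1$ times, and the remaining last piece contains it at most $N_{j+1}$ times.
Hence $N_j + 1 \le (T+1)(N_{j+1}+1)$, and so $N_1 < (T+1)^{n+1} = H$.

In particular, the largest priority occurring infinitely often on an infinite path is odd.
So $\aut$ accepts the letters of every infinite path from the root, which proves~(C3).

\medskip\noindent\emph{Depth.}
Suppose that a trace along some path has more than $L$ costly links.
We may assume that the path starts at the root.
More than $(H+1)^D$ of these links end at the same outcome~$x$ and the same state of~$\aut$.
Their endpoints delimit at least $(H+1)^D$ consecutive segments of the path.
The letters of each segment form a loop of~$\aut$ at a reachable state, and they contain a trace from~$x$ to~$x$ with a costly link.
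Repeating such a loop forever produces a bad trace, so $\aut$ rejects.
Hence the largest priority of each segment is even.

Now consider the sequence of these largest priorities.
By induction on~$D$, a sequence of length at least $(H+1)^D$ over $D$ numbers contains some number $H+1$ times with no larger number in between.
This gives a path on which an even priority occurs more than $H$ times and no larger priority occurs.
We have just shown this to be impossible.
So the depth is at most~$L$.
\end{proof}

\section{Resilience in Pushdown Parity Games}
\label{sec_algorithm}

It remains to choose the precision after the depth, which is what Algorithm~\ref{alg_value} does.
When we say that a strategy is computed within a time bound, we mean that we output a program that reads a play and produces each move within this bound.

\begin{algorithm}
\begin{algorithmic}[1]
\IF{Player~$0$ wins $\bgame_\infty$ from $\init(1)$}
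  \RETURN $\infty$
\ENDIF
\STATE compute $K$ and $L$ as in Lemmas~\ref{lem_bound} and~\ref{lem_main}
\STATE let $t$ be least such that $2^{1-t} \le \eps/(8(L+1))$
\RETURN the least $\ell \le K$ such that Player~$1$ wins $\bgame_t$ from $\init(\ell)$
\end{algorithmic}
\caption{Approximating the value of a weighted pushdown game in normal form.}
\label{alg_value}
\end{algorithm}

\begin{theorem}
\label{thm_weighted}
Given a weighted pushdown game~$\wgame$ with state set~$Q$ and $\eps \in (0,1]$, one can do the following in time $(|\wgame|/\eps)^{\poly(|Q|)}$.
\begin{enumerate}
\item Decide whether $\val(\wgame) = \infty$.
\item If not, compute an integer~$\ell$ with $\ell \le \val(\wgame) \le (1+\eps)\ell$, a strategy of Player~$0$ that enforces~$\ell$, and a strategy of Player~$1$ that wins within $(1+\eps)\ell$.
\end{enumerate}
If $\val(\wgame) = \infty$, a strategy enforcing a given~$k$ can be computed in time polynomial in this bound and~$\log k$.
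\end{theorem}

\begin{proof}
Bring~$\wgame$ into normal form, decrease~$\eps$ to the reciprocal of an integer, and run Algorithm~\ref{alg_value}.
The first item is Lemma~\ref{lem_bound}, and the last statement is Lemma~\ref{lem_lower} for~$R_\infty$.

Assume $\val(\wgame) \le K$.
By Lemma~\ref{lem_lower}, Player~$0$ does not win $\bgame_t$ from $\init(K)$, so the algorithm returns some~$\ell$.
If $\ell > 0$, she wins from $\init(\ell-1)$ and can therefore enforce~$\ell$.
Enforcing~$0$ is trivial.
By Lemmas~\ref{lem_main} and~\ref{lem_upper}, Player~$1$ wins within
\[
(1+\eta)^L \Bigl(1+\frac{\eps}{8}\Bigr) R_t(\ell)
\;\le\; (1+\eta)^{L+1} \Bigl(1+\frac{\eps}{8}\Bigr) \ell
\;\le\; e^{\eps/8} \Bigl(1+\frac{\eps}{8}\Bigr) \ell
\;\le\; (1+\eps)\,\ell .
\]

For the running time, call a quantity \emph{small} if it is at most $(|\wgame|/\eps)^{\poly(n)}$, and recall that $n = O(|Q|^2)$.
The automaton~$\aut$, its alphabet, and the numbers $\kappa$, $L$, and~$2^t$ are small.
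Hence the range~$G$ of~$R_t$ is small, and its elements have at most $\kappa+1$ bits.
A position of~$\bgame_t$ contains $n$ elements of $G \cup \{-1\}$, and a claim contains at most~$n^2$.
So $\bgame_t$ is small, and so is~$\bgame_\infty$.
Admissibility is checked by comparing the least preimages of the summands with the largest preimage of the third entry.
Both games have $O(n)$ priorities and can be solved in small time.
As $\init(\ell)$ depends only on~$R_t(\ell)$, the last line of the algorithm inspects only $|G|$ positions.

The strategy of Player~$0$ is given by Lemma~\ref{lem_lower}.
For Player~$1$, there are at most $n!$ nodes per position.
Signatures are computed by graph search, and substitutes by comparing all pairs of nodes.
So the certificate can be constructed in small time as well.
\end{proof}

Our main result is now immediate.

\begin{theorem}
\label{thm_resilience}
Let a pushdown parity game with disturbances~$\game$ with state set~$Q$, a vertex~$v$, and $\eps \in (0,1]$ be given, and let $N$ be the size of $\game$ and~$v$.
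In time $(N/\eps)^{\poly(|Q|)}$, one can determine whether $r_\game(v)$ is $\omega+1$, is~$\omega$, or is finite.
In the finite case, one can also compute an integer~$\ell$ with
\[
\ell \le r_\game(v) \le (1+\eps)\,\ell
\]
and a strategy that is $\ell$-resilient from~$v$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm_weighted} to the game~$\wgame$ of Lemma~\ref{lem_rigged}.
If $\val(\wgame)$ is finite, it equals~$r_\game(v)$.
Otherwise $r_\game(v) \ge \omega$.
In that case, $r_\game(v) = \omega+1$ if and only if the value is still infinite after setting all weights to zero.
\end{proof}

Choosing~$\eps$ small enough gives exact answers.

\begin{corollary}
\label{cor_exact}
For pushdown parity games with disturbances, deciding $r_\game(v) \ge k$ for a number~$k$ given in binary is \exptime-complete.
Furthermore, $r_\game(v)$ can be computed in doubly-exponential time.
\end{corollary}

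\begin{proof}
For $k \ge 1$, apply Theorem~\ref{thm_resilience} with $\eps = 1/k$.
If the resilience is infinite or $\ell \ge k$, the answer is positive.
Otherwise $r_\game(v) < \ell+1$, so $r_\game(v) = \ell < k$.
For $k=1$ the problem is to decide the winner of a pushdown game, which is \exptime-hard~\cite{Wal}.
For the second statement, take $\eps = 1/(K+1)$.
\end{proof}

Theorem~\ref{thm_resilience} is best possible in two respects.
First, exponential time is necessary for every approximation factor, because any approximation reveals whether $r_\game(v) = 0$, i.e., who wins the game.
Second, for a fixed number of states the running time is polynomial in~$N$ and~$1/\eps$.
Unless $\mathrm{P} = \mathrm{NP}$, it cannot be made polynomial in~$N$ and~$\log(1/\eps)$, by the following observation.

\begin{proposition}
Computing the resilience of a vertex exactly is NP-hard for pushdown safety games with five states, even if the resilience is promised to be at most exponential.
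\end{proposition}

\begin{proof}
We reduce from the partition problem~\cite{Karp}.
Let $w_1,\ldots,w_m$ be positive integers in binary.
The game has a state~$q$ of Player~$1$, states $p$, $1$, and~$2$ of Player~$0$, and an unsafe sink.

The play starts in~$q$ with the symbol~$C_1$ on top of the bottom symbol.
For $i \le m$, Player~$1$ replaces~$C_i$ by $C_{i+1}A_{i,1}$ or by $C_{i+1}A_{i,2}$, which assigns~$w_i$ to side~$1$ or side~$2$.
On~$C_{m+1}$ he moves to~$p$, where Player~$0$ pops this symbol and selects a side $s \in \{1,2\}$ as the next state.

In state~$s$, the symbol~$A_{i,3-s}$ is popped and $A_{i,s}$ is replaced by~$N_{w_i}$.
For $l \ge 2$, the symbol~$N_l$ is replaced by $N_{\lceil l/2 \rceil} N_{\lfloor l/2 \rfloor}$, which requires only $O(\log w_i)$ symbols for each~$i$.
On~$N_1$ the only standard transition is a self-loop, and a disturbance pops the symbol.
On the bottom symbol the play moves to the unsafe sink.
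All remaining pairs have self-loops.

The number of disturbances that defeats Player~$0$ is the total weight of the side she selects.
So the resilience is the minimum, over all assignments, of the weight of the heavier side.
It equals $\frac{1}{2}\sum_i w_i$ if and only if the numbers can be split evenly.
\end{proof}

\section{Beyond Resilience: Optimal Strategies in Reachability Games}
\label{sec_reach}

Theorem~\ref{thm_weighted} produces strategies for both players, so it also applies when the controller is the one who pays.
In a \emph{weighted pushdown reachability game}, one player wants to reach a set of target states while minimizing the sum of the weights up to that point.
The \emph{optimal cost} is the least bound this player can guarantee.
With unit weights, this is the problem studied in~\cite{Cachat,CH}.

\begin{corollary}
Given a weighted pushdown reachability game of size~$N$ with state set~$Q$ and $\eps \in (0,1]$, one can decide in time $(N/\eps)^{\poly(|Q|)}$ whether the optimal cost is finite.
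If it is, one can compute in the same time a strategy that reaches the target at cost at most $1+\eps$ times the optimal one.
\end{corollary}

\begin{proof}
Let the minimizing player be Player~$1$.
Turn the target states into sinks of color~$1$ with self-loops of weight~$0$, and give all other states color~$0$.
If Player~$0$ can enforce~$\ell$, then the optimal cost is at least~$\ell$.
So the claim follows from Theorem~\ref{thm_weighted}.
\end{proof}

\section{Conclusion}
\label{sec_conclusion}

We have shown that almost optimally resilient strategies for pushdown parity games, and almost optimal strategies for pushdown reachability games, can be computed in exponential time, even for an exponentially small relative error.
In this sense, the message of~\cite{NWZ} survives the step from finite to pushdown arenas: optimizing is not substantially harder than winning.
Whatever lies beyond exponential time in these problems is confined to the low-order digits of the optimal value.

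We have not tried to optimize the polynomial in the exponent, which is large.
It would be interesting to know whether a running time of the form $f(|Q|) \cdot \poly(N/\eps)$ is possible.
Two further questions are whether the scheme extends to budgets that are refilled after a recovery, and whether it has an analogue for higher-order stacks.

\end{document}
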